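\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}[section]

\newcommand{\ka}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\om}{\omega}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\gen}[1]{\left\langle #1\right\rangle}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\imp}{$\Rightarrow$}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[Team games and tight filtrations]{Team games and tight filtrations:
a short proof and an independence result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milovich characterized the tightly $\kappa$-filtered Boolean algebras
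by Geschke maps and by uncoordinated winning strategies in team games.
We give a short, self-contained proof that needs neither elementary
submodels nor commuting tuples of subalgebras. For $\kappa=\aleph_0$,
the case of projective algebras, it yields the theorem exactly as stated.

For uncountable $\kappa$ it yields every stated implication except that
strategies for finite teams suffice. We show that this implication holds
in $L$ but fails for $\kappa=\aleph_1$ in Mitchell's model.
It is therefore independent of ZFC, if a Mahlo cardinal is consistent.
Its reformulation in terms of clubs is a theorem of ZFC for all regular
$\kappa$, and our proof covers that too.
\end{abstract}

\maketitle

\subsection*{Outline}
In Section~\ref{secstate}, we recall the definitions, state the results,
and compare our argument with earlier work. We also identify the one
implication of Milovich's theorem that needs more than ZFC.

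In Section~\ref{secproof}, we give the whole proof of the main theorem.
It relies on no cited result.

In Section~\ref{secindep}, we prove that the remaining implication is
independent. Section~\ref{secquestions} lists two questions.

\section{Filtrations, maps, and teams}\label{secstate}

Throughout, $\ka$ is a regular infinite cardinal and $A$ is a Boolean algebra.
A set is \emph{small} if its cardinality is less than $\ka$.
Inclusions and increasing sequences need not be strict.

\subsection{Tight filtrations}
We write $\gen{X}$ for the subalgebra generated by $X\subset A$.
For a subalgebra $B$ and $a\in A$, we put $B\rest a=\{b\in B: b\leq a\}$.

\begin{defn}\
\begin{itemize}
\item A subalgebra $B$ is a \emph{$\ka$-subalgebra} of $A$, written
$B\leq_\ka A$, if $B\rest a$ has a small cofinal subset for each $a\in A$.
\item $A$ is \emph{tightly $\ka$-filtered} if it has a sequence of generators
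$(x_\af)_{\af<\eta}$ with
$\gen{x_\bt:\bt<\af}\leq_\ka\gen{x_\bt:\bt\leq\af}$ for each $\af<\eta$.
\item A map $f\colon A\to[A]^{<\ka}$ is a \emph{$(\ka,\tau)$-Geschke map}
if the union of any $\tau$-sequence of $f$-closed subalgebras generates
a $\ka$-subalgebra of $A$. Here $U$ is \emph{$f$-closed} if
$f(a)\subset U$ for all $a\in U$.
\item A \emph{club} is a cofinal subset of $[A]^{\leq\ka}$ closed under
unions of increasing sequences of length at most $\ka$.
\end{itemize}
\end{defn}

Tight $\ka$-filtrations were studied by Geschke \cite{geschke}.
By a theorem of Koppelberg \cite[2.8]{koppproj}, the tightly
$\aleph_0$-filtered algebras are precisely the projective ones.

\subsection{The team game}
Milovich \cite{team} introduced the following team version of a game of
Fuchino, Koppelberg, and Shelah \cite{fks}.

\begin{defn}
Let $\tau$ be a nonzero cardinal. The game $\mc{G}(A,\ka,\tau)$ is played
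by teams I and II, each having a player for every $\mu<\tau$.
In round $\af<\ka$, the players of I choose small sets
$X_{\mu,\af}\subset A$, and the players of II reply with small sets
$Y_{\mu,\af}\subset A$, subject to
\[\bigcup_{\bt<\af}Y_{\mu,\bt}\subset X_{\mu,\af}\subset Y_{\mu,\af}.\]
Team II wins if the union of all the sets played generates a
$\ka$-subalgebra of $A$.

An \emph{uncoordinated strategy} for II is a family of \emph{rules}
$(\sigma_\mu)_{\mu<\tau}$, where $\sigma_\mu$ determines $Y_{\mu,\af}$
from $(X_{\mu,\bt})_{\bt\leq\af}$ alone.
An \emph{outcome} of $\sigma_\mu$ is a set $\bigcup_{\af<\ka}Y_{\mu,\af}$
arising from a play that follows $\sigma_\mu$.
\end{defn}

The legality of moves is checked separately for each $\mu$.
Hence an uncoordinated strategy wins if and only if
$\langle\bigcup_{\mu<\tau}O_\mu\rangle\leq_\ka A$ whenever each
$O_\mu$ is an outcome of $\sigma_\mu$.

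\subsection{The results}
Call $n$ \emph{relevant} if $1\leq n<\om$ and $\ka^{+n}\leq\card{A}$.

\begin{thm}[Main Theorem]\label{main}
Consider the following conditions.
\begin{enumerate}
\item $A$ is tightly $\ka$-filtered.
\item $A$ has a $(\ka,\tau)$-Geschke map for each nonzero cardinal $\tau$.
\item $A$ has a $(\ka,n)$-Geschke map for each relevant $n$.
\item II has an uncoordinated winning strategy in $\mc{G}(A,\ka,\tau)$
for each nonzero cardinal $\tau$.
\item II has an uncoordinated winning strategy in $\mc{G}(A,\ka,n)$
for each relevant $n$.
\item For each relevant $n$, there is a club any $n$ members of which
together generate a $\ka$-subalgebra of $A$.
\end{enumerate}
Conditions \textup{(1), (2), (3), (4)}, and \textup{(6)} are equivalent,
and they imply \textup{(5)}. If $\ka=\aleph_0$, then all six are equivalent.
\end{thm}

\begin{cor}
For $\ka=\aleph_0$, each of \textup{(2)--(6)} holds if and only if
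$A$ is projective.
\end{cor}

The main theorem of \cite[Thm.~1.18]{team} states that (1)--(5) are
equivalent for every regular $\ka$. Theorem~\ref{main} thus falls short of
that statement in one respect: it omits (5)\imp(1) for uncountable $\ka$.
This cannot be avoided, unless Mahlo cardinals are inconsistent.

\begin{thm}[Main Example]\label{example}
Assume that $2^{\aleph_0}=\aleph_2$ and that the approachability property
fails at $\om_2$. Then there is a Boolean algebra $A$ of size $\aleph_2$
that is not tightly $\aleph_1$-filtered, although II has an uncoordinated
winning strategy in $\mc{G}(A,\aleph_1,\tau)$ whenever
$1\leq\tau\leq\aleph_0$.
\end{thm}

\begin{thm}\label{constructible}
Assume GCH and $\square_\lm$ for all singular cardinals $\lm$.
Then \textup{(1)--(6)} are equivalent for every $\ka$ and $A$.
\end{thm}

The hypotheses of Theorem~\ref{example} hold in Mitchell's model built
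from a Mahlo cardinal \cite{mitchell}; see \cite[Introduction]{gk} and
\cite[Sec.~5]{unger}. Those of Theorem~\ref{constructible} hold in $L$
\cite{jensen}.

The gap in \cite{team} is in the passage from (5) to (6). The proof of
Lemma~1.17 there asserts that the outcomes of a rule contain a club.
This is true for $\ka=\aleph_0$. But in a game of length $\om_1$ on the set
$\om_2$, a player can force the outcome to be an ordinal of cofinality
$\om_1$, and these ordinals contain no club.
What the rest of that argument uses is (6), so Theorem~\ref{main} retains
the full bound on $n$ in the form in which \cite[Thm.~2.10]{team}
establishes it. Since (4)\imp(1) is also derived there through (5),
we give it a separate proof, using a team of size $\ka$.

\subsection{Earlier work}
The only previous proof known to us is Milovich's. (Kania, Kucharski, and
Turek \cite{kkt} recently gave a different finite characterization of
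projectivity.) Milovich obtains (6)\imp(1) from the long approximation
sequences of elementary submodels in \cite{msfn}, together with a
refinement theorem of Haydon \cite{haydon} and Koppelberg \cite{koppsigma}.
He obtains (1)\imp(2) from a theory of commuting tuples of subalgebras,
which has further applications in \cite{team} that we do not consider.

The idea of using Davies's decomposition \cite{davies} for (6)\imp(1) is
Milovich's. Our simplification is to pass \emph{first} from members of
the club to sets of arbitrary size. After that, no coherence between the
pieces of the decomposition is needed, and Davies's original induction on
cardinality suffices (Lemma~\ref{order}). The passage itself,
Lemma~\ref{reflect}, is an argument from the proof of
\cite[Prop.~3.1]{fks}. The refinement theorem is replaced by the
computation in Lemma~\ref{smallext}.

Our proof of (1)\imp(2) is not new in substance. It uses the closed sets
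of indices from Geschke's proof of \cite[Thm.~2.5]{geschke}, a device also
familiar from Hill's lemma in module theory. Lemma~\ref{separate} is the
binary case of an induction in \cite[Sec.~4.2]{team}. That case is enough,
because a union of such sets of indices is again one.

Theorem~\ref{example} is closest to \cite[Props.~6 and~11]{fksgame}.
There an algebra is built from ladders on a set $S\subset\ka^+$, and
approachable points of $S$ are used to defeat each strategy of II.
We take $S$ without approachable points and show that II then wins.
Fuchino and Soukup \cite{fs} showed that a related characterization of the
$\ka$-Freese-Nation property holds under a weak square principle but is
consistently false. The matrix in our proof of Theorem~\ref{constructible}
is modelled on theirs.

\section{Proving the characterization}\label{secproof}

\subsection{Two facts about $\ka$-subalgebras}

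\begin{lem}\label{smallext}
If $B\leq_\ka A$ and $X\subset A$ is small, then $\gen{B\cup X}\leq_\ka A$.
\end{lem}
\begin{proof}
Fix $a\in A$. For each $p\in\gen{X}$, choose a small cofinal subset $J_p$
of $B\rest(a\vee-p)$. Each element of $\gen{B\cup X}$ is a finite join of
elements $b\wedge p$ with $b\in B$ and $p\in\gen{X}$, and $b\wedge p\leq a$
if and only if $b\leq a\vee-p$. So the finite joins of the elements
$j\wedge p$, for $p\in\gen{X}$ and $j\in J_p$, form a small cofinal subset
of $\gen{B\cup X}\rest a$.
\end{proof}

\begin{lem}\label{reflect}
Let $B_W\leq_\ka A$ for each $W\in[A]^{\leq\ka}$. Suppose that
$W\mapsto B_W$ preserves inclusions and unions of increasing
$\ka$-sequences. Then $\bigcup_WB_W\leq_\ka A$.
\end{lem}
\begin{proof}
The union is a subalgebra $B$. Suppose that $B\rest a$ has no small cofinal
subset. Then no $B_W\rest a$ is cofinal in $B\rest a$. So we can choose an
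increasing sequence $(W_\af)_{\af<\ka}$ in $[A]^{\leq\ka}$ such that
$B_{W_\af}\rest a$ is never cofinal in $B_{W_{\af+1}}\rest a$.
Let $W$ be its union. A small cofinal subset of $B_W\rest a$ lies in some
$B_{W_\af}$, contrary to the choice of $W_{\af+1}$.
\end{proof}

\subsection{From filtrations to maps}
Let $(x_\af)_{\af<\eta}$ witness (1), and write
$A(T)=\gen{x_\af:\af\in T}$ for $T\subset\eta$.
For each $\af$, choose a small $s(\af)\subset\af$ such that $A(s(\af))$
contains cofinal subsets of both $A(\af)\rest x_\af$ and
$A(\af)\rest(-x_\af)$. Call $T$ \emph{saturated} if $s(\af)\subset T$ for all
$\af\in T$. Unions of saturated sets are saturated. By induction, each
$\af$ lies in a small saturated set, namely
$t(\af)=\{\af\}\cup\bigcup_{\bt\in s(\af)}t(\bt)$.

Say that $c$ \emph{separates $a$ from $b$} if $a\leq c$ and $b\wedge c=0$.

\begin{lem}\label{separate}
Let $S$ and $T$ be saturated. If $a\in A(S)$, $b\in A(T)$, and
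$a\wedge b=0$, then some element of $A(S\cap T)$ separates $a$ from $b$.
\end{lem}
\begin{proof}
We prove this for $a\in A(S\cap\af)$ and $b\in A(T\cap\af)$ by induction
on $\af\leq\eta$. Zero and limit stages are immediate, as is the step from
$\af$ to $\af+1$ when $\af\notin S\cup T$. By symmetry, assume $\af\in S$.

If $c_{ij}$ separates $a_i$ from $b_j$ for finitely many $i$ and $j$, then
$\bigvee_i\bigwedge_jc_{ij}$ separates $\bigvee_ia_i$ from $\bigvee_jb_j$.
We may therefore assume that $a=a'\wedge y$ and $b=b'\wedge z$, where
$a'\in A(S\cap\af)$, $b'\in A(T\cap\af)$, $y=\pm x_\af$, and
$z=\pm x_\af$ or $z=1$ according as $\af\in T$ or not.

If $\af\in T$ and $z=-y$, then $y$ separates $a$ from $b$.
Otherwise $z\geq y$, so $a'\wedge b'\leq-y$. Choose
$e\in A(s(\af))\subset A(S\cap\af)$ with $a'\wedge b'\leq e\leq-y$.
By induction, some element of $A(S\cap T)$ separates $a'\wedge-e$ from $b'$.
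It also separates $a$ from $b$, since $a\leq a'\wedge-e$ and $b\leq b'$.
\end{proof}

\begin{proof}[Proof of \textup{(1)\imp(2)}]
For each $a\in A$, choose a small saturated $S_a$ with $a\in A(S_a)$, and
let $f(a)=A(S_a)$. Let $U$ be any union of $f$-closed subalgebras.
Then $\gen{U}=A(T)$ for the saturated set $T=\bigcup_{u\in U}S_u$.
Given $a\in A$ and $b\in A(T)\rest a$, apply Lemma~\ref{separate} to $b$
and $-a$ to get $c\in A(S_a\cap T)$ with $b\leq c\leq a$.
So the small set $A(S_a\cap T)\rest a$ is cofinal in $A(T)\rest a$.
Thus $f$ is a $(\ka,\tau)$-Geschke map for all $\tau$.
\end{proof}

\subsection{From maps and strategies to clubs}

\begin{proof}[Proof of \textup{(2)\imp(4)} and \textup{(3)\imp(6)}]
Let $f$ be a $(\ka,\tau)$-Geschke map. If each player of II answers $X$
with $\gen{X}\cup\bigcup_{a\in\gen{X}}f(a)$, then each outcome is an
$f$-closed subalgebra, so II wins. For $\tau=n$, the $f$-closed subalgebras
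of size at most $\ka$ form a club as required by (6).
\end{proof}

\begin{proof}[Proof of \textup{(4)\imp(6)}]
Let $(\sigma_\mu)_{\mu<\ka}$ win $\mc{G}(A,\ka,\ka)$. We claim that each
$a\in A$ belongs to a set $D_a$ that is an outcome of every $\sigma_\mu$.
Build increasing small sets $Z_\af$ for $\af<\ka$, starting from
$Z_0=\{a\}$ and taking unions at limits. At stage $\af$, present $Z_\af$
as the next move to each $\sigma_\mu$ with $\mu\leq\af$, and let
$Z_{\af+1}$ be the union of their replies. Then $\sigma_\mu$ faces the legal
sequence of moves $(Z_{\mu+\af})_{\af<\ka}$, and its outcome is
$D_a=\bigcup_{\af<\ka}Z_\af$.

The sets $\bigcup_{a\in X}D_a$ with $0<\card{X}\leq\ka$ form a club that is
closed under finite unions. Each of them generates a $\ka$-subalgebra,
because we can assign the sets $D_a$ for $a\in X$ to the $\ka$ players
as outcomes, using each at least once.
\end{proof}

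Given some rules, call $B\subset A$ \emph{stable} if it includes every reply
that any of them makes to a legal sequence of moves from $[B]^{<\ka}$.
A stable set of size at most $\ka$ is an outcome of each of the rules.
Indeed, the opponent can enumerate $B$, playing in round $\af$ the union of
the earlier replies together with the $\af$th element of $B$, if there is one.

\begin{proof}[Proof of \textup{(5)\imp(6)} for $\ka=\aleph_0$]
Fix rules that win $\mc{G}(A,\aleph_0,n)$. They act on finite sequences
of finite sets, so the countable stable sets form a club.
Any $n$ members of this club are outcomes of the $n$ rules, respectively,
and so generate an $\aleph_0$-subalgebra.
\end{proof}

\subsection{From clubs to filtrations}
Fix a club $\mc{E}$. We use a standard construction (see \cite{menas}).
By recursion on the size of a finite set $s\subset A$, choose
$H(s)\in\mc{E}$ including $s$ and all $H(t)$ with $t\subsetneq s$.
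Define the \emph{hull} of an arbitrary $Z\subset A$ by
\[H(Z)=\bigcup\{H(s): s\in[Z]^{<\om}\}.\]
Then $Z\subset H(Z)$, and $H$ preserves inclusions and unions of nonempty
chains. Also, $H(Z)\in\mc{E}$ whenever $\card{Z}\leq\ka$. This follows by
induction on $\card{Z}$, since an infinite $Z$ is the union of an increasing
$\card{Z}$-sequence of smaller sets.

\begin{lem}\label{order}
For each $Z\subset A$, there is a well-ordering of $H(Z)$ in which every
proper initial segment is the union of a small set and $n$ hulls, for some
$n<\om$ with $\ka^{+n}\leq\max(\card{Z},\ka)$.
\end{lem}
\begin{proof}
We induct on $\lm=\card{Z}$. If $\lm\leq\ka$, then order $H(Z)$ in type
at most $\ka$ and take $n=0$. Otherwise, let $Z=\{z_\xi:\xi<\lm\}$ and
$C_\xi=H(\{z_\zeta:\zeta\leq\xi\})$. Well-order each $C_\xi$ by the
inductive hypothesis. List the elements of $C_0$, then the new elements of
$C_1$, and so on, each time in the chosen order.

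A proper initial segment of this list is, for some $\xi$, the union of
$\bigcup_{\zeta<\xi}C_\zeta$ and a proper initial segment of $C_\xi$.
The first set is empty or is the hull of $\{z_\zeta:\zeta<\xi\}$.
The second is the union of a small set and $n$ hulls, where $\ka^{+n}<\lm$.
So at most $n+1$ hulls are needed, and $\ka^{+(n+1)}\leq\lm$.
\end{proof}

\begin{proof}[Proof of \textup{(6)\imp(1)}]
Intersecting countably many clubs, take one club $\mc{E}$ that works for
all relevant $n$. Given a relevant $n$ and arbitrary
$Z_1,\ldots,Z_n\subset A$, apply Lemma~\ref{reflect} to
\[B_W=\gen{H(Z_1\cap W)\cup\cdots\cup H(Z_n\cap W)}.\]
This gives $\gen{H(Z_1)\cup\cdots\cup H(Z_n)}\leq_\ka A$.
The same holds for $n=0$, as $\{0,1\}\leq_\ka A$.

Now enumerate $A=H(A)$ as $(x_\af)_{\af<\eta}$ in the order given by
Lemma~\ref{order}. By the preceding paragraph and Lemma~\ref{smallext},
each $\gen{x_\bt:\bt<\af}$ is a $\ka$-subalgebra of $A$, and hence of
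$\gen{x_\bt:\bt\leq\af}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications (2)\imp(3) and (4)\imp(5) are trivial. We have proved
(1)\imp(2)\imp(4)\imp(6)\imp(1) and (3)\imp(6) for all $\ka$, and
(5)\imp(6) for $\ka=\aleph_0$.
\end{proof}

\section{Finite teams in uncountably long games}\label{secindep}

\subsection{The main example}
Given a sequence $(e_\xi)_{\xi<\om_2}$ of countable subsets of $\om_2$,
a limit ordinal $\dl<\om_2$ is \emph{approachable} if it has a cofinal
subset of order type $\cf(\dl)$ whose proper initial segments all lie in
$\{e_\xi:\xi<\dl\}$. The \emph{approachability property} at $\om_2$ says
that, for some such sequence, the approachable ordinals contain a closed
unbounded subset of $\om_2$.

Assume the hypotheses of Theorem~\ref{example}. Since
$2^{\aleph_0}=\aleph_2$, we can let $(e_\xi)_{\xi<\om_2}$ list all countable
subsets of $\om_2$. For closed unboundedly many $\dl$, all finite subsets of
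$\dl$ are listed before $\dl$, and such a $\dl$ is approachable if
$\cf(\dl)=\om$. Therefore, the set
\[S=\{\dl<\om_2:\cf(\dl)=\om_1\text{ and $\dl$ is not approachable}\}\]
is stationary.

For each $\dl\in S$, choose a cofinal $L_\dl\subset\dl$ of order type
$\om_1$. Form a graph on $\om_2$ by joining each $\dl\in S$ to every element
of $L_\dl$. Let $K$ be the set of all $p\subset\om_2$ that span no edge,
and let $x_v=\{p\in K:v\in p\}$. For $W\subset\om_2$, let $A(W)$ be the
algebra of subsets of $K$ generated by $\{x_v:v\in W\}$. Put $A=A(\om_2)$,
so that $\card{A}=\aleph_2$. For finite $E$, a set $b\subset K$ lies in
$A(E)$ if and only if the truth of $p\in b$ depends only on $p\cap E$.

\begin{lem}\label{ladder}
For $\dl<\om_2$, we have $A(\dl)\leq_{\aleph_1}A$ if and only if
$\dl\notin S$.
\end{lem}
\begin{proof}
Suppose $\dl\in S$. The ideal $A(\dl)\rest(-x_\dl)$ contains $x_\bt$ for all
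$\bt\in L_\dl$. Let $b$ belong to this ideal, say $b\in A(E)$ with
$E\subset\dl$ finite. As $\{\dl\}\notin b$, we have $\{\bt\}\notin b$ for
all $\bt\notin E$. So $b$ lies above only finitely many $x_\bt$, and the
ideal has no countable cofinal subset.

Suppose $\dl\notin S$. Then each $v\geq\dl$ has only countably many
neighbors below $\dl$. Given $a\in A(F)$ with $F$ finite, let $N$ be the
countable set consisting of $F\cap\dl$ and all neighbors below $\dl$ of
elements of $F\setminus\dl$. We show that $A(N)\rest a$ is cofinal in
$A(\dl)\rest a$. Let $b\leq a$ lie in $A(E)$, where $E$ is finite and
$F\cap\dl\subset E\subset\dl$. Put
\[c=\{p\in K: p\cap E\cap N=q\cap E\cap N\text{ for some }q\in b\}.\]
Then $b\leq c\in A(N)$. To see that $c\leq a$, take $p\in c$ with witness
$q$, and let
\[r=(q\cap E)\cup(p\cap(F\setminus\dl)).\]
An edge between the two parts of $r$ would have its lower end in
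$q\cap E\cap N\subset p$, and so both ends in $p$. Hence $r\in K$.
Since $r\cap E=q\cap E$, we have $r\in b\subset a$.
Since $r\cap F=p\cap F$, we have $p\in a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Given any $f\colon A\to[A]^{\leq\aleph_0}$, the algebra $A(\dl)$ is
$f$-closed for closed unboundedly many $\dl$, and hence for some $\dl\in S$.
By Lemma~\ref{ladder}, $A$ has no $(\aleph_1,1)$-Geschke map.
By (1)\imp(2), it is not tightly $\aleph_1$-filtered.

Let each player of II use the following rule. On seeing $X_\af$, choose
$\dl_\af<\om_2$ strictly above all earlier $\dl_\bt$, and so large that
\[X_\af\subset A(\dl_\af)\quad\text{and}\quad
\{\dl_\bt:\bt<\af\}\in\{e_\xi:\xi<\dl_\af\}.\]
Choose a surjection $g_\af\colon\om_1\to A(\dl_\af)$, and reply with
$X_\af\cup\{g_\bt(\gamma):\bt,\gamma<\af\}$.
The outcome is $A(\dl)$, where $\dl=\sup_{\af<\om_1}\dl_\af$.
The set $\{\dl_\af:\af<\om_1\}$ shows that $\dl$ is approachable,
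so $\dl\notin S$.

The supremum of countably many such ordinals either is one of them or has
cofinality $\om$. In both cases it lies outside $S$. By Lemma~\ref{ladder},
every countable team that follows this rule wins.
\end{proof}

\subsection{The constructible universe}
Recall that $\square_\lm$ provides closed unbounded sets $E_\af\subset\af$
of order type at most $\lm$, for limit $\af<\lm^+$, such that
$E_\bt=E_\af\cap\bt$ whenever $\bt<\af$ is a limit point of $E_\af$.
We put $E_\af=\varnothing$ for other $\af$.

\begin{proof}[Proof of Theorem~\ref{constructible}]
We must prove (5)\imp(1) for uncountable $\ka$. Fix winning rules for all
relevant $n$, and let $Z^*$ be the least set including $Z$ that is stable
for all of them. An increasing union of stable sets is stable if its length
has cofinality at least $\ka$. If $\card{Z}\leq\mu$ and $\ka\leq\mu$, then
closing off in $\ka$ steps gives $\card{Z^*}\leq\mu^{<\ka}$.
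By GCH, this bound is $\mu$ if $\cf(\mu)\geq\ka$, and $\mu^+$ otherwise.

Let $n$ be relevant. Any $n$ stable sets $Z_1,\ldots,Z_n$ generate a
$\ka$-subalgebra. Indeed, stable sets of size at most $\ka$ are outcomes, so
Lemma~\ref{reflect} applies to $B_W=\gen{\bigcup_i(Z_i\cap W)^*}$.
Call $U$ \emph{almost stable} if it has a small family of stable subsets
such that each finite subset of $U$ lies in one of them. The algebra
generated by $n$ almost stable sets is the union of a small family of
$\ka$-subalgebras, so it too is a $\ka$-subalgebra. Note that the union of
any nonempty increasing sequence of stable sets is almost stable.

By Lemma~\ref{smallext}, it now suffices to prove the following for $B=A$.
\begin{quote}
Each stable set $B$ has a well-ordering in which every proper initial segment
is the union of a small set and $n$ almost stable sets, for some $n<\om$
with $\ka^{+n}\leq\max(\card{B},\ka)$.
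\end{quote}
We induct on $\nu=\card{B}$, the case $\nu\leq\ka$ being clear.
Let $\nu>\ka$ and $B=\{b_\af:\af<\nu\}$. Concatenating well-orderings as in
Lemma~\ref{order}, we need only cover $B$ by a sequence of smaller stable
subsets such that the union of the terms before any given one is empty or
almost stable. If $\nu\geq\ka^{+\om}$, then the bound on $n$ is automatic,
so we may also allow a union of two almost stable sets.

The sets $\{b_\bt:\bt\leq\af\}^*$ will do, unless $\nu=\lm^+$ with
$\theta=\cf(\lm)<\ka$. In that case $\lm\geq\ka^{+\om}$. Fix a
$\square_\lm$-sequence $(E_\af)$ and increasing regular cardinals
$\lm_i\geq\ka$, for $i<\theta$, with supremum $\lm$. Recursively choose
stable sets $M_{\af,i}\subset B$ of size at most $\lm_i$, increasing in $i$,
such that:
\begin{enumerate}
\item[(a)] $M_\af=\bigcup_{i<\theta}M_{\af,i}$ includes $\{b_\af\}$ and
$U_\af=\bigcup_{\bt<\af}M_\bt$;
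\item[(b)] $M_{\bt,i}\subset M_{\af,i}$ if $\bt<\af$ is a limit point of
$E_\af$ and $\card{E_\af}\leq\lm_i$.
\end{enumerate}
This is possible because $\{b_\af\}\cup U_\af$ splits into pieces of sizes at
most $\lm_i$, for $i<\theta$, and $\lm_i^{<\ka}=\lm_i$.

We check that $U_\af$ is almost stable for $\af>0$. If $\cf(\af)<\ka$, use
the sets $M_{\bt,i}$ with $\bt$ in a small cofinal subset of $\af$.
If $\cf(\af)\geq\ka$, then $E_\af$ cannot have order type $\lm$, so
$\card{E_\af}\leq\lm_i$ for all large $i$. For each such $i$, the sets
$M_{\bt,i}$ increase as $\bt$ runs through the limit points of $E_\af$,
by (b) and coherence. Their union $N_i$ is therefore stable. The sets
$N_i$ increase with $i$ and have union $U_\af$, as required.

Finally, list the sets $M_{\af,i}$ lexicographically. The union of those
before $M_{\af,i}$ is $U_\af\cup\bigcup_{j<i}M_{\af,j}$, a union of at most
two almost stable sets.
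\end{proof}

The proof uses $\square_\lm$ only for $\ka^{+\om}\leq\lm<\card{A}$.
So GCH alone gives (5)\imp(1) when $\card{A}\leq\ka^{+\om}$.

\section{Questions}\label{secquestions}

\begin{question}
What is the consistency strength of the failure of (5)\imp(1) for some
$\ka$? By Theorem~\ref{example}, a Mahlo cardinal is an upper bound.
\end{question}

\begin{question}
Our example does not even have an $(\aleph_1,1)$-Geschke map.
Does ZFC prove that an algebra satisfying (5) and having a
$(\ka,1)$-Geschke map is tightly $\ka$-filtered?
\end{question}

\end{document}
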